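\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}

\title{Sharp existence and uniqueness for generalized Monge-Amp\`ere Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\det D^2u=\lambda(u^\star)^{-k}(-u)^p$ with zero boundary values, where $u^\star=x\cdot\nabla u-u$. Tong and Yau solved it on smooth uniformly convex domains for $k>-n$ and $p>0$, with uniqueness for $p\le n+k$. We prove existence and uniqueness for every real $p$, on all uniformly convex domains if $k\ge -n-1$ and on all bounded convex domains if $k\ge-2$. Both thresholds are optimal. Uniqueness holds on every domain for $k>-n-2$, and it fails at $k=-n-2$.
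\end{abstract}

\section{Introduction}
The Dirichlet problem for $\det D^2u=F(x,u,\nabla u)$ is classically solved by means of monotonicity in $u$ or of a subsolution \cite{CY,CNS}. The basic example that calls for other methods is $\det D^2u=\lambda(-u)^p$ with $p>0$. It was treated by Lions \cite{Lions} for $p=n$, by Tso \cite{Tso} for $p\neq n$, and by Le \cite{Le} on general convex domains. Uniqueness for $p>n$ was proved only recently, by Zhou \cite{Zhou}; see also \cite{Gu}.

Tong and Yau \cite{TY} found that the variational structure persists when the right-hand side involves $u^\star=x\cdot\nabla u-u$. They introduced the functionals
\[H_{n+k}(u)=\frac1{n+k+1}\int_\Omega(u^\star)^k(-u)\det D^2u\]
and the Dirichlet problems
\begin{equation}\label{main}
\begin{cases}
\det D^2u=\lambda(u^\star)^{-k}(-u)^p&\text{ in }\Omega\\
u=0&\text{ on }\partial\Omega.
\end{cases}
\end{equation}
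For smooth uniformly convex $\Omega$, $k>-n$ and $p>0$, their main theorem gives a solution in $C^{2,\alpha}(\ol\Omega)$, with $\lambda$ an eigenvalue if $p=n+k$. It gives uniqueness when $p\le n+k$. They also treat the eigenvalue problem at $k=-n$. The eigenvalue is studied further in \cite{YYJ}, and the singular family $k>0$, $p=-n-2-k$ in \cite{CH,Le2}.

Here we determine the exact set of exponents for which \eqref{main} is always solvable. A \emph{domain} is a bounded open convex subset of $\R^n$ containing the origin. It is \emph{uniformly convex} if, for some $R_0$, every boundary point lies on the boundary of a ball of radius $R_0$ containing the domain. No smoothness is implied. A \emph{solution} is a convex function $u\in C(\ol\Omega)\cap C^\infty(\Omega)$, negative in $\Omega$, that satisfies \eqref{main} with $\lambda>0$. Our main result is the following.

\begin{theorem}\label{thm:main}
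Let $p\in\R$. Assume that $k\ge-2$, or that $k\ge-n-1$ and $\Omega$ is uniformly convex.
\begin{enumerate}
\item If $p\ne n+k$, then \eqref{main} has exactly one solution for each $\lambda>0$.
\item If $p=n+k$, then \eqref{main} is solvable for exactly one $\lambda>0$, and the solution is unique up to a positive factor.
\item If $\Omega$ is uniformly convex, the solution is Lipschitz on $\ol\Omega$ if and only if $p>-1$. If also $\partial\Omega$ is smooth and $p\ge0$, it lies in $C^{2,\alpha}(\ol\Omega)$ for some $\alpha>0$.
\end{enumerate}
\end{theorem}

Uniqueness holds in a larger range, with no condition on the domain.

\begin{theorem}\label{thm:unique}
Let $k>-n-2$ and $p\in\R$. On any domain, any two solutions of \eqref{main}, possibly with different values of $\lambda$, are proportional.
\end{theorem}

None of the thresholds $-2$, $-n-1$ and $-n-2$ can be relaxed.

\begin{theorem}\label{thm:sharp}
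\begin{enumerate}
\item If $k<-2$, there is a simplex on which \eqref{main} has no solution for any $p$ and $\lambda$. If also $p<n-2$, there is no solution on any polytope.
\item If $k<-n-1$, there is $M=M(n,k)$ such that \eqref{main} has no solution for any $p$ and $\lambda$ unless $-\Omega\subset M\Omega$. In particular, there is none on a ball whose boundary passes close enough to the origin.
\item Let $k<-n-1$ and $p_*=-(n+k+2)$. If $p<p_*$, there is no solution on any domain. If $p=p_*$, there is a solution if and only if $\Omega$ is an ellipsoid centered at the origin. If $p>p_*$, there is a solution on every such ellipsoid.
\item If $k=-n-2$ and $p>0$, there are infinitely many solutions on the unit ball for each $\lambda>0$.
\end{enumerate}
\end{theorem}

It is asked in \cite[Section 5]{TY} whether the solutions of Klartag \cite{Klartag}, for which $k=-n-2$, come from solutions of \eqref{main}. For affine hemispheres, where $p=0$, part 3 shows that this happens only for centered ellipsoids. In the ranges where solvability depends on the domain we do not characterize the solvable domains in general, and we do not study uniqueness for $k<-n-2$.

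The proofs regard \eqref{main} as a transport problem between $\Omega$ and its polar body. Polarity of functions and related costs are studied in \cite{AM,ASW}, and the expression of $H_{n+k}$ as an integral over the polar body appears in \cite[Proposition 2.4]{YYJ}. Our variational scheme is modeled on Oliker's treatment of Aleksandrov's problem \cite{Oliker}. It produces a weak solution for all $k$ and $p$, and the thresholds arise in deciding whether this solution vanishes on the boundary. The exponent $n+1$ is familiar from the barriers of Trudinger and Urbas \cite{TU}. For supercritical uniqueness we use the Borell--Brascamp--Lieb inequality, as Klartag \cite{Klartag} did for the second boundary value problem. Related convexity arguments appear in \cite{CF} and in \cite{Zhou}. Zhou interpolates Legendre transforms, along which $H_n$ is affine. We interpolate polar functions, which works for all $k>-n-2$.

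Section~\ref{sec:polar} sets up the duality, and Section~\ref{sec:weak} constructs weak solutions. Theorems~\ref{thm:main} and~\ref{thm:unique} are proved in Section~\ref{sec:dir}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:obs}.

\section{The generalized Monge-Amp\`ere functionals and polarity}\label{sec:polar}
Throughout we write
\[f=-u,\qquad a=p+1,\qquad b=-(n+k+1),\qquad P=\{y: x\cdot y<1\text{ for all }x\in\ol\Omega\}.\]
Thus $k\ge-n-1$ means $b\le0$, and $k>-n-2$ means $b<1$. The equalities $p=n+k$ and $p=p_*$ become $a+b=0$ and $a=b$. Multiplying $u$ by $c>0$ multiplies $\lambda$ by $c^{n+k-p}$. A linear change of variables also affects only $\lambda$.

\subsection{The polar function}
Let $\mathcal K(\Omega)$ be the set of upper semicontinuous concave functions $f:\ol\Omega\to[0,\infty)$ that are positive in $\Omega$. Their boundary values are their radial limits. The \emph{polar} of $f$ is
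\[g(y)=f^\circ(y)=\inf_{x\in\Omega}\frac{1-x\cdot y}{f(x)},\qquad y\in\ol P.\]
The convex bodies $K_f=\{(x,z)\in\ol\Omega\times\R:|z|\le f(x)\}$ and $K_g$ are polar to each other. Hence $g\in\mathcal K(P)$, $g^\circ=f$, and
\begin{equation}\label{young}
f(x)g(y)\le1-x\cdot y\quad\text{ on }\ol\Omega\times\ol P.
\end{equation}
We call $x$ a \emph{contact point} of $y$ if equality holds. Each $y\in P$ has a contact point, and $f>0$ there.

Put $f^\star=f-x\cdot\nabla f=u^\star$ and $g^\star=g-y\cdot\nabla g$. If $g$ is differentiable at $y\in P$, differentiating \eqref{young} shows that the contact point is unique and given by
\begin{equation}\label{S}
S(y)=-\frac{\nabla g(y)}{g^\star(y)},\qquad\text{with}\quad f(S(y))=\frac1{g^\star(y)}.
\end{equation}
Likewise, if $f$ is differentiable at $x\in\Omega$, then $x$ is a contact point of exactly one point, namely
\begin{equation}\label{T}
T(x)=\frac{\nabla u(x)}{u^\star(x)},\qquad\text{with}\quad g(T(x))=\frac1{u^\star(x)}.
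\end{equation}

We denote the Legendre transform by $h(\xi)=\max_{\ol\Omega}(x\cdot\xi+f(x))$. For $E\subset\ol\Omega$, let $\partial u(E)$ be the set of $\xi$ for which this maximum is attained in $E$. Since $0\in\Omega$,
\begin{equation}\label{h}
c(1+|\xi|)\le h(\xi)\le C(1+|\xi|),\qquad u^\star=h(\nabla u)\ge f(0).
\end{equation}

Write $x=r\omega$ with $\omega\in\partial\Omega$, so that $dx=r^{n-1}dr\,d\sigma(\omega)$ for a finite measure $\sigma$. We use the same notation on $P$. Along each ray,
\begin{equation}\label{ray}
a\,r^{n-1}f^{a-1}f^\star=(n+a)r^{n-1}f^a-\partial_r(r^nf^a).
\end{equation}
It follows that for $a>0$
\begin{equation}\label{rayint}
\int_\Omega f^{a-1}f^\star=\Big(1+\frac na\Big)\int_\Omega f^a-\frac1a\int_{\partial\Omega}f^a\,d\sigma<\infty.
\end{equation}
If $a\le0$ and $f=0$ on $\partial\Omega$, the integral on the left is infinite, because $\int_0^1z^{a-1}dz=\infty$.

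\subsection{The equation as a transport problem}
Let $\mathcal C$ be the class of $u\in C(\ol\Omega)\cap C^\infty(\Omega)$ with $D^2u>0$ in $\Omega$ and $u=0$ on $\partial\Omega$. It contains every solution.

\begin{lem}\label{lem:diffeo}
If $u\in\mathcal C$, then $T:\Omega\to P$ is a diffeomorphism with inverse $S$, and
\[\det DT=\frac{f\det D^2u}{(u^\star)^{n+1}}.\]
Hence $\int_\Omega(u^\star)^kf\det D^2u=\int_Pg^b$, and \eqref{main} is equivalent to $g(T)^b\det DT=\lambda f^a$.
\end{lem}
\begin{proof}
For $x\in\Omega$ and $\bar x\in\ol\Omega\setminus\{x\}$, strict concavity gives $f(\bar x)<u^\star(x)(1-\bar x\cdot T(x))$. So $T(x)\in P$, and $x$ is its only contact point. Thus $T$ is injective. It is onto because the contact points of any $y\in P$ lie in $\{f>0\}=\Omega$. The Jacobian follows from
\[DT=\frac1{u^\star}\Big(I-\frac{\nabla u\otimes x}{u^\star}\Big)D^2u.\]
By \eqref{T}, $g$ is smooth in $P$, and so $T^{-1}=S$.
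\end{proof}

We call $f\in\mathcal K(\Omega)$ a \emph{weak solution} if
\begin{equation}\label{weak}
\int_P\phi(S(y))\,g^b\,dy=\lambda\int_\Omega\phi f^a\,dx\qquad\text{for all Borel }\phi:\ol\Omega\to[0,\infty].
\end{equation}
Both sides may be infinite, and $f$ need not vanish on $\partial\Omega$. By Lemma~\ref{lem:diffeo}, solutions are weak solutions. For a weak solution and almost every $y$, the point $S(y)$ lies in $\Omega$ and $f$ is differentiable there. Hence $T(S(y))=y$ and $u^\star(S(y))=1/g(y)$ almost everywhere.

\begin{lem}\label{lem:alex}
Let $f$ be a weak solution. For every Borel set $E\subset\{x\in\ol\Omega:f(x)>0\}$ and every $j\in\R$,
\begin{equation}\label{alex}
\int_{\partial u(E)}h^{k+j}\,d\xi=\lambda\int_{E\cap\Omega}f^p(u^\star)^j\,dx.
\end{equation}
\end{lem}
\begin{proof}
Let $\Xi(y)=y/g(y)$ on $P$. By \eqref{young}, $h(\Xi(y))=1/g(y)$, and the maximizers are the contact points of $y$. In particular $\Xi$ is injective. It is locally Lipschitz, with Jacobian $g^{-n-1}g^\star$.

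For almost every $\xi$ the maximizer $x$ in the definition of $h(\xi)$ is unique. Suppose this is so and $f(x)>0$. Then $h(\xi)>\max_{\bar x\in\ol\Omega}\bar x\cdot\xi$, since otherwise there would be a maximizer at which $f=0$. So $y=\xi/h(\xi)\in P$, and then $g(y)=1/h(\xi)$ and $\xi=\Xi(y)$.

Therefore $\partial u(E)$ and $\Xi(S^{-1}E)$ differ by a null set. By the area formula, the left side of \eqref{alex} equals $\int_{S^{-1}E}g^{b-j}g^\star\,dy$. Now apply \eqref{weak} with $\phi=1_E(u^\star)^j/f$.
\end{proof}

\begin{corr}\label{cor:smooth}
A weak solution that vanishes on $\partial\Omega$ is a solution.
\end{corr}
\begin{proof}
Such an $f$ is continuous on $\ol\Omega$. Taking $j=-k$ shows that $u$ solves \eqref{main} in the sense of Aleksandrov, with right-hand side locally bounded between positive constants. By \cite{Caf1}, the set where $u$ agrees with a supporting plane at an interior point is a single point or has no extreme point in $\Omega$. The second case is impossible, since $u$ vanishes on $\partial\Omega$ and is negative inside. So $u$ is strictly convex. It is then locally $C^{1,\alpha}$ by \cite{Caf3}, locally $C^{2,\alpha}$ by \cite{Caf2}, and smooth by Schauder theory.
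\end{proof}

\subsection{Two integral identities}
\begin{prop}\label{prop:poh}
Let $b>0$. If \eqref{main} has a solution, then $a>0$. If $a>0$, every weak solution satisfies
\begin{equation}\label{poh}
n\Big(\frac1b-\frac1a\Big)\int_Pg^b=\frac1b\int_{\partial P}g^b\,d\sigma-\frac\lambda a\int_{\partial\Omega}f^a\,d\sigma.
\end{equation}
\end{prop}
\begin{proof}
Taking $\phi=1$ and $\phi=f^\star/f$ in \eqref{weak} gives
\[\lambda\int_\Omega f^a=\int_Pg^b,\qquad\lambda\int_\Omega f^{a-1}f^\star=\int_Pg^{b-1}g^\star.\]
The last integral is finite by \eqref{rayint} applied to $g$. This forces $a>0$ if $f$ vanishes on $\partial\Omega$. Applying \eqref{rayint} to both sides gives \eqref{poh}.
\end{proof}

The second identity generalizes the barycenter condition of \cite{Klartag}. If $u$ is a solution and $a>0$, then $\int_Pg^{b-1}=\lambda\int_\Omega f^au^\star<\infty$, and
\begin{equation}\label{bary}
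\int_Py\,g^{b-1}\,dy=\lambda\int_\Omega f^a\nabla u\,dx=0.
\end{equation}

\section{Weak solutions}\label{sec:weak}
The integrals of $f^a$ and $g^b$ can be infinite for a solution. We therefore solve a truncated variational problem and pass to the limit.

\begin{prop}\label{prop:weak}
For all $a,b\in\R$ and every domain, there is a weak solution for some $\lambda>0$. On the unit ball it can be taken radial.
\end{prop}
\begin{proof}
Fix $R$ with $-\Omega\subset R\Omega$. Let $f\in\mathcal K(\Omega)$ with $f(0)=1$, and let $0<\rho<1$. By concavity and the definition of $g$,
\begin{equation}\label{b1}
f\le1+R,\qquad g\le1,\qquad f\ge1-\rho\text{ on }\rho\ol\Omega,\qquad g\ge\frac{1-\rho}{1+R}\text{ on }\rho\ol P.
\end{equation}
Since $f(S(y))g(y)=1-S(y)\cdot y$, we also have
\begin{equation}\label{b2}
g(y)\ge\frac{1-\rho}{1+R}\ \text{ if }S(y)\in\rho\ol\Omega,\qquad f(S(y))\ge1-\rho\ \text{ if }y\in\rho\ol P.
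\end{equation}

\emph{Step 1: the truncated problem.} Let $D=\theta\ol\Omega$ with $\frac12\le\theta<1$. For positive $F\in C(D)$, define
\[G_F(y)=\min_{x\in D}\frac{1-x\cdot y}{F(x)},\qquad\mathcal E(F)=\log\|F\|_{a,D}+\log\|G_F\|_{b,P}.\]
Here $\|\cdot\|_a$ is the power mean of order $a$, which is the geometric mean if $a=0$. The function $G_F$ is concave, continuous and positive on $\ol P$. The functional $\mathcal E$ is scale invariant and continuous under uniform convergence.

Replacing $F$ by $(G_F)^\circ|_D\ge F$ does not change $G_F$ and does not decrease $\mathcal E$. So there is a maximizing sequence consisting of restrictions of functions in $\mathcal K(\Omega)$ that equal $1$ at the origin. By \eqref{b1} it is equi-Lipschitz and bounded below on $D$, so a maximizer exists. After one more replacement, it has the form $F=f|_D$ with $f(0)=1$ and $g=f^\circ=G_F$.

Let $\phi\in C(D)$. If $g$ is differentiable at $y$, the minimum defining $G_F(y)$ is attained only at $S(y)$. Hence $S(y)\in D$ and
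\[\frac d{dt}\Big|_{t=0}\log G_{Fe^{t\phi}}(y)=-\phi(S(y)).\]
The difference quotients are bounded by $\sup|\phi|$. Differentiating $\mathcal E(Fe^{t\phi})$ therefore gives
\begin{equation}\label{trunc}
\int_P\phi(S)g^b=\lambda\int_D\phi f^a,\qquad\text{where }\lambda=\int_Pg^b\Big/\int_Df^a.
\end{equation}
This extends to nonnegative Borel $\phi$. On the unit ball we maximize among radial $F$ and obtain \eqref{trunc} for radial $\phi$. That suffices, since both sides define rotation invariant measures.

\emph{Step 2: bounds on $\lambda$.} Take $\phi$ to be the indicator of $\frac12\ol\Omega$. By \eqref{b1} and \eqref{b2}, $\lambda\le C$. Next take $\phi$ to be the indicator of $\{f\ge\frac12\}$. The left side of \eqref{trunc} is then at least $\int_{P/2}g^b\ge c$, so $\lambda\ge c$. These constants do not depend on $\theta$.

\emph{Step 3: the limit.} Let $\theta_i\to1$, and let $f_i,g_i,S_i,\lambda_i$ be the corresponding objects. Along a subsequence, $\lambda_i\to\lambda>0$ and $K_{f_i}\to K_f$ in Hausdorff distance, for some $f\in\mathcal K(\Omega)$. The polar bodies converge as well. So $f_i\to f$ and $g_i\to g=f^\circ$ locally uniformly in $\Omega$ and $P$, and $S_i\to S$ almost everywhere by \eqref{S}.

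For $\phi\in C_c(\Omega)$, the functions $\phi(S_i)g_i^b$ are uniformly bounded by \eqref{b1} and \eqref{b2}. Hence \eqref{weak} holds for such $\phi$, and so for Borel $\phi\ge0$ vanishing on $\partial\Omega$. It remains to show that $S^{-1}(\partial\Omega)$ is null. For $\rho,\tau\in(0,1)$, the same bounds and \eqref{trunc} give
\[\big|\{y\in\rho P:S_i(y)\notin\tau\ol\Omega\}\big|\le C_\rho\int_{\{f_i\ge1-\rho\}\setminus\tau\ol\Omega}f_i^a\le C'_\rho\,|\Omega\setminus\tau\Omega|.\]
By Fatou's lemma, $|\rho P\cap S^{-1}(\partial\Omega)|\le C_\rho'|\Omega\setminus\tau\Omega|$. Let $\tau\to1$ and then $\rho\to1$.
\end{proof}

\section{The Dirichlet problem}\label{sec:dir}
\subsection{Boundary values}
\begin{prop}\label{prop:bdry}
Under the hypotheses of Theorem~\ref{thm:main}, every weak solution vanishes on $\partial\Omega$.
\end{prop}
\begin{proof}
Suppose that $m=f(x_0)>0$ for some $x_0\in\partial\Omega$. After a linear change of variables, $x_0=e_n$ and $\Omega\subset\{x_n<1\}$. Write $x=(x',x_n)$, $s=1-x_n$ and $\xi=(\eta,L)\in\R^{n-1}\times\R$. If the maximum defining $h(\xi)$ is attained at $x$, then comparison with $x_0$ gives
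\begin{equation}\label{compare}
f(x)+\eta\cdot x'-Ls\ge m.
\end{equation}

\emph{Case 1: $k\ge-2$.} Let $U=\{|\eta|<\delta,\ L>0\}$, where $\delta\operatorname{diam}\Omega=m/2$. By \eqref{compare}, $U\subset\partial u(E)$ with $E=\{f\ge m/2\}$. On $E$ the function $f^p$ is bounded. By \eqref{h}, \eqref{alex} with $j=1$, and \eqref{rayint},
\[\int_U(1+|\xi|)^{k+1}\,d\xi\le C\int_\Omega u^\star\,dx<\infty.\]
The left side diverges because $k+1\ge-1$, a contradiction.

\emph{Case 2: $k\ge-n-1$ and $\Omega$ is uniformly convex.} We choose the supporting hyperplane tangent to an enclosing ball. Then $s\ge\kappa|x'|^2$ on $\ol\Omega$ for some $\kappa>0$. For $0<\delta<m$ and $N\ge1$, let
\[U=\{|\eta|^2\le\kappa\delta N,\ N\le L\le2N\}.\]
For $\xi\in U$ we have $\eta\cdot x'\le\sqrt{\delta Ns}\le(\delta+Ns)/2$. So \eqref{compare} gives
\[\frac{Ns}2\le f(x)-m+\frac\delta2.\]
In particular $f(x)\ge m/2$ and $s\le C/N$. Hence $x\to x_0$ uniformly as $N\to\infty$. By upper semicontinuity, $f(x)\le m+\delta/2$ once $N\ge N(\delta)$, and then $s\le2\delta/N$.

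Thus $U\subset\partial u(E)$ with $E=\{f\ge m/2,\ s\le2\delta/N\}$. By \eqref{h} and \eqref{alex} with $j=0$,
\[cN^{k+1}(\delta N)^{\frac{n-1}2}\le C|E|\le C'(\delta/N)^{\frac{n+1}2},\]
with constants independent of $\delta$ and $N$. So $1\le N^{n+k+1}\le C\delta$, which is false for small $\delta$.
\end{proof}

\subsection{Uniqueness}
We use the following case of the Borell--Brascamp--Lieb inequality \cite{Borell,BL}. Let $q>n$ and $0<t<1$, and let $\varphi_0,\varphi_1,\varphi_t$ be positive continuous functions on $\R^n$ such that
\begin{equation}\label{bbl}
\varphi_t((1-t)X_0+tX_1)\le(1-t)\varphi_0(X_0)+t\varphi_1(X_1)\quad\text{ for all }X_0,X_1.
\end{equation}
If $\int\varphi_0^{-q}=\int\varphi_1^{-q}<\infty$, then $\int\varphi_t^{-q}\ge\int\varphi_0^{-q}$.

\begin{prop}\label{prop:key}
Let $a>0$, let $u_0$ be a solution, and let $u_1\in\mathcal C$ satisfy $\int_\Omega f_1^a=\int_\Omega f_0^a$. Then
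\begin{equation}\label{key}
\int_P(g_1-g_0)\,g_0^{b-1}\,dy\le0.
\end{equation}
\end{prop}
\begin{proof}
For $0\le t\le1$, set
\[\varphi_t(X)=\sup_{y\in P}\big(X\cdot y+(1-t)g_0(y)+tg_1(y)\big).\]
These functions are positive and convex, and they satisfy \eqref{bbl}.

For $i=0,1$ we use the change of variables $X=x/f_i(x)$ of \cite[Section 5]{TY}. It maps $\Omega$ diffeomorphically onto $\R^n$, with Jacobian $f_i^{-n-1}f_i^\star$. By \eqref{young}, $\varphi_i(X)=1/f_i(x)$, and the supremum is attained at $T_i(x)$. So by \eqref{rayint},
\[\int_{\R^n}\varphi_i^{-n-a}\,dX=\int_\Omega f_i^{a-1}f_i^\star\,dx=\Big(1+\frac na\Big)\int_\Omega f_i^a.\]
The two values agree, and hence $\int\varphi_t^{-n-a}\ge\int\varphi_0^{-n-a}$.

Let $\zeta=(g_1-g_0)\circ T_0$, which is bounded. Testing the supremum with $y=T_0(x)$ gives $\varphi_t(x/f_0)\ge1/f_0+t\zeta$. For small $t>0$ we obtain
\[\int_\Omega f_0^{a-1}f_0^\star\le\int_\Omega(1+tf_0\zeta)^{-n-a}f_0^{a-1}f_0^\star.\]
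Differentiating at $t=0$ gives $\int_\Omega\zeta f_0^af_0^\star\le0$. By Lemma~\ref{lem:diffeo} and \eqref{T}, this is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $u_0,u_1$ be solutions, and recall that $b<1$. If $a\le0$, then $b\le0$ by Proposition~\ref{prop:poh}. So there are three cases.

\emph{Case 1: $a>0$.} Rescale so that $\int f_0^a=\int f_1^a$. Adding \eqref{key} to the same inequality with the indices exchanged gives
\[\int_P(g_1-g_0)(g_0^{b-1}-g_1^{b-1})\le0.\]
All the integrals converge, since $g_i$ is bounded and $g_i^{b-1}$ is integrable. As $b<1$, the integrand is positive wherever $g_0\ne g_1$. Hence $g_0=g_1$ and $f_0=f_1$.

\emph{Case 2: $a\le0$, $b\le0$ and $a+b<0$.} Here $p<0$ and $p<n+k$. Rescale so that the two values of $\lambda$ agree. For $\eps>0$, the maximum $t$ of $f_1/(f_0+\eps)$ is attained in $\Omega$. At that point $u_1^\star=t(u_0^\star+\eps)$ and $D^2u_1\ge tD^2u_0$. Therefore
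\[t^pf_0^p\ge t^p(f_0+\eps)^p=f_1^p\ge t^{n+k}(1+\eps/u_0^\star)^kf_0^p.\]
So $t^{n+k-p}\le(1+\eps/f_0(0))^{|k|}$. Letting $\eps\to0$ gives $f_1\le f_0$, and the reverse inequality follows by symmetry.

\emph{Case 3: $a=b=0$.} Both $T_0$ and $T_1$ have constant Jacobian $\lambda=|P|/|\Omega|$. The numbers $I_i=\int_\Omega\log f_i+\lambda^{-1}\int_P\log g_i$ are finite, because a positive concave function is bounded below by a multiple of the distance to the boundary. By \eqref{young},
\[\log f_1+\log g_1(T_0)\le\log(1-x\cdot T_0)=\log f_0+\log g_0(T_0).\]
Integrating gives $I_1\le I_0$, and by symmetry $I_1=I_0$. So equality holds pointwise, which means that $T_0=T_1$. Since $\nabla\log f_i=-T_i/(1-x\cdot T_i)$, the ratio $f_1/f_0$ is constant.
\end{proof}

\begin{remark}
Let $n+k+1>0$ and $p>-1$. By \eqref{key} and the strict convexity of $t\mapsto t^b$, a solution is the unique minimizer of $H_{n+k}$ among functions in $\mathcal C$ with the same value of $\int_\Omega|u|^{p+1}$. Thus the mountain-pass solutions of \cite{TY} are the extremals of the corresponding Sobolev inequalities.
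\end{remark}

\subsection{Regularity up to the boundary}
\begin{prop}\label{prop:lip}
Let $\Omega$ be uniformly convex and $k\ge-n-1$. A solution is Lipschitz on $\ol\Omega$ if and only if $p>-1$.
\end{prop}
\begin{proof}
If $u$ is Lipschitz, then \eqref{alex} with $j=1$ gives $\int_\Omega f^{a-1}f^\star<\infty$. Hence $a>0$.

Conversely, let $a>0$. Since $u^\star\ge f(0)$, at each point either $f\ge f(0)/2$ or $|\nabla f|\ge c$. Together with \eqref{h} and $-k\le n+1$, this gives
\begin{equation}\label{upper}
\det D^2u\le C_1\big(1+f^p|\nabla f|^{n+1}\big).
\end{equation}
Let $x_0\in\partial\Omega$ lie on the boundary of the ball $B_{R_0}(z)\supset\Omega$. Put
\[A=C_1R_0^{n-1},\qquad\Phi(t)=\int_0^te^{A\tau^a/a}\,d\tau,\qquad\rho(x)=\tfrac12(R_0^2-|x-z|^2),\]
and fix $\Lambda>C_1^{1/n}\Phi'(\max f)$.

Suppose that $\Phi(f)-\Lambda\rho$ has a positive maximum. It is attained in $\Omega$. At that point, with $q=\Lambda/\Phi'(f)$,
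\[|\nabla f|\le qR_0,\qquad D^2u\ge qI+Af^p\,\nabla f\otimes\nabla f.\]
Hence
\[\det D^2u\ge q^n+Aq^{n-1}f^p|\nabla f|^2>C_1+C_1f^p|\nabla f|^{n+1},\]
which contradicts \eqref{upper}. So $f\le\Phi(f)\le\Lambda\rho\le\Lambda R_0|x-x_0|$. As $x_0$ is arbitrary, $f\le\Lambda R_0\operatorname{dist}(\cdot,\partial\Omega)$, and concavity gives $|\nabla f|\le\Lambda R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:weak} and~\ref{prop:bdry} and Corollary~\ref{cor:smooth} give a solution for some $\lambda$. Parts 1 and 2 follow by scaling and Theorem~\ref{thm:unique}. The first claim of part 3 is Proposition~\ref{prop:lip}.

Now let $\partial\Omega$ be smooth and uniformly convex, let $p\ge0$, and put $d=\operatorname{dist}(\cdot,\partial\Omega)$. For $n=1$ the last claim is immediate from the equation and the Lipschitz bound. For $n\ge2$ we use two known results on convex functions that vanish on the boundary of such a domain.
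\begin{itemize}
\item[(i)] If $\det D^2u$ is bounded and doubling on convex subsets of $\Omega$, then $u\in C^{1,\gamma}(\ol\Omega)$ for some $\gamma>0$ \cite{CTW}.
\item[(ii)] If $\det D^2u=Gd^p$ with $G$ positive and H\"older continuous on $\ol\Omega$, and $u$ separates quadratically on $\partial\Omega$ from its tangent planes, then $u\in C^{2,\alpha}(\ol\Omega)$ for some $\alpha>0$. This is \cite[Theorem 1.2]{LS} for $p>0$, and \cite{TW} for $p=0$.
\end{itemize}
By Proposition~\ref{prop:lip} and concavity, $u^\star$ and $f/d$ lie between positive constants. So $\det D^2u$ is comparable to $d^p$, which is doubling because $d$ is concave. By (i), $G=\lambda(u^\star)^{-k}(f/d)^p$ is H\"older continuous on $\ol\Omega$. Quadratic separation follows from uniform convexity and the bounds $c\le|\nabla u|\le C$ on $\partial\Omega$. Hence (ii) applies.
\end{proof}

\section{Obstructions and rigidity}\label{sec:obs}
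In this section we prove Theorem~\ref{thm:sharp}, beginning with its second part.

\subsection{The position of the origin}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 2]
Let $b>0$ and let $u$ be a solution. By Proposition~\ref{prop:poh} and \eqref{bary}, the measure $\mu=g^{b-1}dy$ has its barycenter at the origin. By John's theorem and scaling, we may assume that $B_1(z)\subset P\subset B_n(z)$ for some $z$, and that $\max g=1$. Concavity gives
\[\frac{\operatorname{dist}(y,\partial P)}{2n}\le g(y)\le1.\]
Since $b-1>-1$, it follows that $\mu(P)\le C$ and $\mu(B_{1/2}(z))\ge c$, with constants depending only on $n$ and $b$.

Let $\ell$ be the distance to a supporting hyperplane of $P$. It is affine on $P$, so
\[\ell(0)=\frac1{\mu(P)}\int_P\ell\,d\mu\ge\frac c{2C}.\]
Thus $B_{c/2C}(0)\subset P\subset B_{2n}(0)$. This gives $-P\subset MP$ with $M=M(n,k)$, and $-\Omega\subset M\Omega$ by polarity.
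\end{proof}

\subsection{Flat boundaries}
\begin{lem}\label{lem:flat}
Let $k<-2$, and suppose that $\partial\Omega$ contains a nonempty relatively open subset of a hyperplane. If \eqref{main} has a solution, then $p>-1$ and $p\ge n-2$.
\end{lem}
\begin{proof}
After a linear change of variables, $\{|x'|<2r,\ 1-r<x_n<1\}\subset\Omega\subset\{x_n<1\}$ for some $r>0$. For $0<t<r$, let
\[Q_t=\{|x'|<r,\ 1-t<x_n<1\},\qquad m(t)=\sup\{f(x):|x'|<2r,\ 1-t<x_n<1\}.\]
Then $m(t)\to0$ as $t\to0$. Concavity in $x'$ gives $|\nabla_{x'}f|\le m(t)/r$ on $Q_t$. It also gives $f(x',x_n)\ge\frac14f(\bar x',x_n)$ for $|x'|<r$ and $|\bar x'|<2r$. So $f$ takes all values in $(0,m(t)/4)$ on each vertical segment of $Q_t$. By \eqref{h} and \eqref{alex} with $j=1$,
\[c\int_0^{m(t)/4}z^p\,dz\le\int_{Q_t}f^p|\partial_nf|\le C\int_{\{|\xi'|\le m(t)/r\}}(1+|\xi|)^{k+1}\,d\xi\le C'm(t)^{n-1}.\]
The last step uses $k+1<-1$. Finiteness gives $p>-1$, and letting $t\to0$ gives $p+1\ge n-1$.
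\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 1]
The claim about polytopes follows from Lemma~\ref{lem:flat}. For the first claim, by part 2 we may assume $-n-1\le k<-2$, that is, $1-n<b\le0$.

Let $P$ be a simplex with a vertex $y_0$. Let $\tau$ be the affine function that equals $0$ at $y_0$ and $1$ on the opposite facet. Place the origin inside $P$ so that $\tau(0)<1-1/(n+b)$, and let $\Omega$ be the polar simplex. Suppose there is a solution. By Lemma~\ref{lem:flat}, $a>0$. So $\mu=g^{b-1}dy$ is finite and has its barycenter at the origin.

Concavity gives $g(y_0+t(y-y_0))\ge tg(y)$ for $0<t<1$. Since $b-1<0$, a change of variables yields $\mu(\{\tau<t\})\le t^{n+b-1}\mu(P)$. Therefore
\[\tau(0)=\frac1{\mu(P)}\int_P\tau\,d\mu\ge\int_0^1(1-t^{n+b-1})\,dt=1-\frac1{n+b},\]
a contradiction.
\end{proof}

\subsection{The critical exponent}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 3]
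Here $b>0$. By Proposition~\ref{prop:poh}, a solution can exist only if $a\ge b$, that is, $p\ge p_*$.

Let $a\ge b$, and let $f$ be a radial weak solution on the unit ball. By \eqref{young}, at least one of $f$ and $g$ vanishes on the unit sphere. If $f$ did not, the right side of \eqref{poh} would be negative, while the left side is nonnegative. So $u$ is a solution by Corollary~\ref{cor:smooth}. Scaling and linear maps give solutions for every $\lambda$ on every centered ellipsoid.

It remains to prove rigidity. Let $a=b$, and let $u$ be a solution on a domain $\Omega$. By \eqref{poh}, $g=0$ $\sigma$-almost everywhere on $\partial P$. Put $\psi=-g$ and $v=g^\star=1/f(S)$. Then $v\to\infty$ at $\partial P$, since $S$ is a homeomorphism onto $\Omega$. The Jacobian computation of Lemma~\ref{lem:diffeo}, applied to $S$, gives $D^2\psi>0$ and
\[\lambda v^k\det D^2\psi=g^p\quad\text{ in }P.\]
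Let $(\psi^{ij})$ be the inverse of $D^2\psi$. Then $\psi^{ij}v_j=y_i$ and $\psi^{ij}v_iv_j=y\cdot\nabla v\ge0$. So $v$ increases along rays.

We claim that $w=gv$ is constant. We have
\[g^p\psi^{ij}w_j=\lambda v^{k+1}(\det D^2\psi)\psi^{ij}g_j+g^{p+1}y_i.\]
Since the cofactor matrix is divergence free,
\begin{align*}
\partial_i(g^p\psi^{ij}w_j)&=g^p\big[(k+1)\,y\cdot\nabla g-nv\big]+g^p\big[(p+1)\,y\cdot\nabla g+ng\big]\\
&=(n+k+p+2)\,g^p\,y\cdot\nabla g=0.
\end{align*}
For large $N$, let $\chi=\chi_0(v/N)$, where $\chi_0$ is a fixed cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\chi$ has compact support in $P$. Let $\nu$ be the measure $v^{-1}(y\cdot\nabla v)\,dy$ restricted to $\{N<v<2N\}$. Testing the equation with $\chi^2\log w$ and using Cauchy--Schwarz gives
\begin{equation}\label{cacc}
\int_P\chi^2g^p\frac{\psi^{ij}w_iw_j}w\le4\int_Pw(\log w)^2g^p\psi^{ij}\chi_i\chi_j\le C(\log N)^2\int g^{b/2}\,d\nu.
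\end{equation}
Here we used $g^b(\log w)^2\le Cg^{b/2}(\log N)^2$ on $\{N<v<2N\}$.

In polar coordinates $d\nu=r^n\partial_r(\log v)\,dr\,d\sigma$, so $\nu$ has bounded mass. On almost every ray $g(\omega)=0$, and then \eqref{ray} gives
\[r^ng(r\omega)^b\le b\int_r^1(g^{b-1}v)(t\omega)\,t^{n-1}\,dt.\]
Since $v$ increases along rays, it follows that
\[\int g^b\,d\nu\le b\log2\int_{\{v>N\}}g^{b-1}v\,dy=\lambda b\log2\int_{\{f<1/N\}}f^{a-1}f^\star\,dx\le CN^{-a}.\]
The equality is \eqref{weak}, and the last inequality follows by integrating \eqref{ray} along rays in $\Omega$. By Cauchy--Schwarz, the right side of \eqref{cacc} is $O(N^{-a/2}(\log N)^2)$. Letting $N\to\infty$ proves that $w$ equals a constant $c>0$.

The identity $g(g-y\cdot\nabla g)=c$ says that $c-g^2$ is homogeneous of degree two. Being smooth at the origin, it is a quadratic form $Q$. We have $Q=c$ almost everywhere on $\partial P$, and hence everywhere by continuity. So $P=\{Q<c\}$ is a centered ellipsoid, and so is $\Omega$.
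\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, part 4]
Here $a>b=1$. Let $u$ be the radial solution on the unit ball found above. By \eqref{poh}, $g>0$ on $\partial P$, so $g$ has a positive lower bound. By \eqref{T} and \eqref{h}, $u$ is Lipschitz.

The quantity $\det D^2u/(u^\star)^{n+2}$ is the Gauss curvature of the graph divided by the $(n+2)$-th power of its support function. It is therefore invariant under volume preserving linear maps of $\R^{n+1}$. For $z\in\R^n$, the shear $(x,t)\mapsto(x+tz,t)$ is such a map, and it also preserves the height $t$.

If $|z|\operatorname{Lip}(u)<1$, then $x\mapsto x+u(x)z$ is a diffeomorphism of $\Omega$ that extends to the identity on $\partial\Omega$. The sheared graph is thus the graph of a solution on $\Omega$ with the same $\lambda$. This solution has its minimum at $u(0)z$, so different $z$ give different solutions.
\end{proof}

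\begin{thebibliography}{99}
\bibitem{AM} S. Artstein-Avidan and V. Milman, \emph{Hidden structures in the class of convex functions and a new duality transform}, J. Eur. Math. Soc. 13 (2011).
\bibitem{ASW} S. Artstein-Avidan, S. Sadovsky and K. Wyczesany, \emph{Optimal measure transportation with respect to non-traditional costs}, arXiv:2104.04838.
\bibitem{Borell} C. Borell, \emph{Convex set functions in $d$-space}, Period. Math. Hungar. 6 (1975).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).
\bibitem{Caf1} L. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990).
\bibitem{Caf2} L. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990).
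\bibitem{Caf3} L. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991).
\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I}, Comm. Pure Appl. Math. 37 (1984).
\bibitem{CTW} L. Caffarelli, L. Tang and X.-J. Wang, \emph{Global $C^{1,\alpha}$ regularity for Monge-Amp\`ere equation and convex envelope}, Arch. Ration. Mech. Anal. 244 (2022).
\bibitem{CH} H. Chen and G. Huang, \emph{Existence and regularity of the solutions of some singular Monge-Amp\`ere equations}, J. Differential Equations 267 (2019).
\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the regularity of the Monge-Amp\`ere equation $\det(\partial^2u/\partial x_i\partial x_j)=F(x,u)$}, Comm. Pure Appl. Math. 30 (1977).
\bibitem{CF} T. C. Collins and B. Firester, \emph{On a general class of free boundary Monge-Amp\`ere equations}, arXiv:2508.05551.
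\bibitem{Gu} C. Gu, \emph{Uniqueness and sharp boundary estimates for degenerate Monge-Amp\`ere equations with singular measures}, arXiv:2609.27341.
\bibitem{Klartag} B. Klartag, \emph{Affine hemispheres of elliptic type}, arXiv:1508.00474.
\bibitem{Le} N. Q. Le, \emph{The eigenvalue problem for the Monge-Amp\`ere operator on general bounded convex domains}, arXiv:1701.05165.
\bibitem{Le2} N. Q. Le, \emph{Optimal boundary regularity for some singular Monge-Amp\`ere equations on bounded convex domains}, arXiv:2104.10056.
\bibitem{LS} N. Q. Le and O. Savin, \emph{Schauder estimates for degenerate Monge-Amp\`ere equations and smoothness of the eigenfunctions}, Invent. Math. 207 (2017).
\bibitem{Lions} P.-L. Lions, \emph{Two remarks on Monge-Amp\`ere equations}, Ann. Mat. Pura Appl. 142 (1985).
\bibitem{Oliker} V. Oliker, \emph{Embedding $S^n$ into $\R^{n+1}$ with given integral Gauss curvature and optimal mass transport on $S^n$}, Adv. Math. 213 (2007).
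\bibitem{TY} F. Tong and S.-T. Yau, \emph{Generalized Monge-Amp\`ere functionals and related variational problems}, arXiv:2306.01636.
\bibitem{TU} N. S. Trudinger and J. Urbas, \emph{The Dirichlet problem for the equation of prescribed Gauss curvature}, Bull. Austral. Math. Soc. 28 (1983).
\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge-Amp\`ere and affine maximal surface equations}, Ann. of Math. 167 (2008).
\bibitem{Tso} K. Tso, \emph{On a real Monge-Amp\`ere functional}, Invent. Math. 101 (1990).
\bibitem{YYJ} Y. Yan, Z. Yu and F. Jiang, \emph{Isoperimetric inequality for the eigenvalue of a generalized Monge-Amp\`ere equation}, arXiv:2612.03481.
\bibitem{Zhou} Y. Zhou, \emph{Uniqueness for the degenerate Monge-Amp\`ere equation on arbitrary bounded convex domains}, arXiv:2608.22519.
\end{thebibliography}
\end{document}
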